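# Interpolation scales with prescribed endpoints: the Garling–Montgomery-Smith conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

For a Banach couple $\bar A=(A_0,A_1)$, write $\bar A_{\theta,p}$ for the real interpolation spaces, and $[\bar A]_\theta$, $[\bar A]^\theta$ for Calderón's lower and upper complex spaces. Throughout, $0<\theta<1$ and $1\le p\le\infty$. A couple is *regular* if $A_0\cap A_1$ is dense in both endpoints. A *quotient map* sends the open unit ball onto the open unit ball. As in [GM], a method $I$ is *exponential* of exponent $\theta$ if $\|T\|_I\le c\|T\|_0^{1-\theta}\|T\|_1^\theta$ for all maps of couples and $c^{-1}\|a\|_{A_0+A_1}\le\|a\|_{\bar A_I}\le c\|a\|_{A_0\cap A_1}$. It is *exact* if $c=1$.

Garling and Montgomery-Smith [GM, Theorem 1] considered a single space $Z$ that is a quotient of a subspace of each of two separable spaces $X_0,X_1$, subject to three dimension conditions. For any infinite-dimensional separable $V_0,V_1$, they built a couple with $A_i=X_i\oplus_1V_i$ in which $Z$ is complemented in $\bar A_I$ for every exponential method $I$. The embedding and projection do not depend on $I$.

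They conjectured that $Z$ can be replaced by a couple.

> **Conjecture [GM].** If $Z_i$ is a quotient of a subspace of $X_i$ for $i=0,1$, then, under suitable dimension conditions, there is a couple with $A_i=X_i\oplus_1V_i$ such that $\bar A_I$ contains a complemented copy of $\bar Z_I$ for every exponential method $I$.

Their partial result [GM, Theorem 5] assumes that $Z_1\subset Z_0$, that $Z_0$ is a quotient of $X_0$, and that $Z_1$ is complemented in $X_1$. It factors the inclusion $\bar Z_{\theta,1}\to\bar Z_I$ through $\bar A_I$. They also announced a tentative proof of a local version for the real method.

I know of no later progress on the conjecture. The closest recent work is by Egert, Kosmala and Lauterbach [EKL]. To answer a question of Lozanovskiĭ, they lift finite sections of the particular couple $(c_0,c_0(2^{-n}))$ to a couple with a Radon–Nikodym endpoint.

We prove the conjecture for the real method, for all couples. We also identify the complement and dispense with the auxiliary spaces $V_i$.

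**Theorem A.** Let $\bar Z$ be a Banach couple. For $i=0,1$, let $Y_i$ be a closed subspace of a separable Banach space $X_i$, and let $Q_i:Y_i\to Z_i$ be a quotient map with kernel $N_i$. Assume, with dimensions in $\{0,1,\dots,\infty\}$, that
$$\dim N_0\le\dim X_1/Y_1,\qquad \dim N_1\le\dim X_0/Y_0. \tag{D}$$
Put $d=\dim N_0+\dim N_1$. There are a couple $\bar A$, with $A_i$ isometric to $X_i$, and linear maps $E,P$, independent of $\theta$ and $p$, such that $PE=\mathrm{id}$ and the following hold.

(a) For all $\theta,p$, the maps $E:\bar Z_{\theta,p}\to\bar A_{\theta,p}$ and $P:\bar A_{\theta,p}\to\bar Z_{\theta,p}$ are bounded, and
$$\bar A_{\theta,p}\cong\bar Z_{\theta,p}\oplus\ell_p^d .$$

(b) If $\bar Z$ is regular and both inequalities in (D) are equalities, then $\bar A$ is regular.

(c) If $Z_0=Z_1=Z$ with equal norms, then $E:Z\to\bar A_I$ and $P:\bar A_I\to Z$ are bounded for every exponential $I$. Given $\varepsilon>0$ and a compact subinterval of $(0,1)$, one can make both norms at most $1+\varepsilon$ for all exact $I$ with exponent in that interval.

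**Corollary.** Drop (D), and let $V_0,V_1$ be infinite-dimensional and separable. The conclusions then hold with $A_i=X_i\oplus_1V_i$ and $d=\infty$, and $\bar A$ is regular whenever $\bar Z$ is.

To see this, choose closed subspaces $V_i'\subset V_i$ of infinite dimension and codimension, and use the map $(y,v)\mapsto Q_iy$ on $Y_i\oplus V_i'$.

The case $Z_0=Z_1$ of the Corollary contains [GM, Theorem 1], without its dimension conditions. It shows, for example, that for every separable $Z$ there is a couple of isometric copies of $\ell_1$ with $\bar A_{\theta,p}\cong Z\oplus\ell_p$ for all $\theta,p$. For $p<\infty$, a summand $\ell_p$ is unavoidable unless $A_0\cap A_1$ is closed in $A_0+A_1$ [L].

**Theorem B.** Let $\bar Z$ be a couple in which $Z_i$ is a quotient of a subspace of a separable space $X_i$. Suppose that each $X_i$ contains an isomorphic copy of $\ell_1$ or of $c_0$. Then there are a couple with $A_i$ isometric to $X_i$ and one pair of maps $E,P$, with $PE=\mathrm{id}$, bounded between all the corresponding real and lower complex spaces of $\bar Z$ and $\bar A$.

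If $X_0=X_1=\ell_1$, then $\bar Z$ can be any couple of separable spaces, and $E,P$ are contractions for all these methods simultaneously.

**Theorem C.**

(i) The conjecture as stated is false. It fails for the upper complex method with $X_i=V_i=\ell_1$.

(ii) There are a separable reflexive space $X\cong X\oplus\ell_2$ and a regular couple $\bar Z$ of quotients of $X$ with the following property. Let $\bar A$ be any couple with $A_0$ isomorphic to a subspace of $X$, and let $0<\theta_0<\theta<\theta_1<1$. If a single linear map $P$ is bounded from $[\bar A]_\eta$ to $[\bar Z]_\eta$ for $\eta=\theta_0,\theta,\theta_1$, then $P:[\bar A]_\theta\to[\bar Z]_\theta$ is not onto.

Thus, with maps independent of the parameters as in [GM, Theorem 1], the extension to couples always holds for the real method, and holds for the lower complex method only under extra hypotheses. I do not decide the weaker lower complex statement in which the endpoints are arbitrary and the maps may depend on $\theta$.

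## 2. Preliminaries

Write $\Delta(\bar A)=A_0\cap A_1$ and $\Sigma(\bar A)=A_0+A_1$. Let $K$ and $J$ be Peetre's functionals, and put $\|a\|_{\theta,\infty}=\sup_{t>0}t^{-\theta}K(t,a)$. We use the reiteration theorem and the following standard facts from [BL, Chapters 3 and 4].

**(F1)** An equivalent norm on $\bar A_{\theta,1}$ is
$$|a|_\theta=\inf\Big\{\sum_k\|a_k\|_{A_0}^{1-\theta}\|a_k\|_{A_1}^\theta:\ a=\sum_k a_k\text{ in }\Sigma(\bar A),\ a_k\in\Delta(\bar A)\Big\}.$$
If $I$ is exponential of exponent $\theta$, then $c^{-2}\|a\|_{\theta,\infty}\le\|a\|_{\bar A_I}\le c^2|a|_\theta$. To see this, apply $I$ to the identity maps between $\bar A$ and the couple obtained by multiplying the norm of $A_1$ by $t$.

**(F2)** The real and lower complex spaces, and their norms, are unchanged when each $A_i$ is replaced by the closure of $\Delta(\bar A)$ in $A_i$. Consequently, if $A_i$ is a closed subspace of $X_i$, we may enlarge the endpoints to $X_i$ without changing these spaces. The ambient space for this is $(X_0\oplus X_1)/\{(a,-a):a\in\Delta(\bar A)\}$.

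We also use Pełczyński's theorem [P]: for every $\varepsilon>0$, every separable Banach space has a fundamental and total biorthogonal system with $\|x_n\|\|x_n^*\|\le1+\varepsilon$.

## 3. Proof of Theorem A

The use of rapidly decreasing perturbations along biorthogonal systems comes from [GM]. The main new points are the compactness conditions (L) and (R) below, which give uniform estimates at all scales.

By (F2), we may assume that $\bar Z$ is regular. This shrinks $Y_i$, leaves $N_i$ unchanged, and preserves (D). By (F2) again, we may replace $X_i$ by a closed subspace containing $Y_i$ so that equality holds in (D).

Below, $C$ denotes constants depending only on $\theta$. The construction is symmetric under interchanging $0$ with $1$ and $\theta$ with $1-\theta$.

### Step 1. Coordinates and scales

By [P] and the Hahn–Banach theorem, choose:

- $k_m^i\in N_i$ and $\kappa_m^i\in X_i^*$ inducing a fundamental total biorthogonal system of $N_i$;
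- $x_m^i\in X_i$ and $\xi_m^i\in Y_i^\perp$ inducing a fundamental total biorthogonal system of $X_i/Y_i$.

We take the functionals of norm $1$ and the vectors of norm at most $2$. Both $k_m^i$ and $x_m^{1-i}$ are indexed by $\Lambda=\{(i,m):m\in\mathbb N,\ 1\le m\le\dim N_i\}$. Terms with nonexistent indices are omitted.

Define
$$B_i(s)=\{y\in Y_i:\ \|y\|\le1,\ Q_iy\in\Delta(\bar Z),\ \|Q_iy\|_{Z_{1-i}}<1/s\}.$$
On $Y_i^n=\{x\in X_i:\xi_m^i(x)=0\text{ for all }m>n\}$, define
$$\pi_i^nx=Q_i\Big(x-\sum_{m\le n}\xi_m^i(x)x_m^i\Big).$$
For each $n\ge1$, all sufficiently large numbers $T_n$ satisfy the following for $i=0,1$.

**(L)** For every $y\in B_i(T_n)$ and every $s>0$, there is $y'\in B_i(s)$ with $\sum_{m\le n}|\kappa_m^i(y-y')|\le1$.

**(R)** For every $x$ in the unit ball of $Y_i^n$, there is $z\in\Delta(\bar Z)$ with $\|z\|_{Z_{1-i}}\le T_n$ and $\|\pi_i^nx-z\|_{Z_i}\le4$.

For (L), consider the closures of the sets $\{(\kappa_m^i(y))_{m\le n}:y\in B_i(s)\}$. They are nonempty and compact, and they decrease as $s$ increases. Hence they eventually lie within $\ell_1$-distance $1/2$ of their intersection, which gives (L).

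For (R), compactness gives a finite subset $F$ of the unit ball of $Y_i^n$ such that each $x$ in that ball has some $g\in F$ with $\sum_{m\le n}|\xi_m^i(x-g)|\le1/2$. Then $\|\pi_i^n(x-g)\|_{Z_i}\le3$. By regularity, each of the finitely many vectors $\pi_i^ng$ is within distance $1$ of an element of $\Delta(\bar Z)$. This gives (R).

Fix such numbers $T_n$ forming a strictly increasing sequence of powers of $2$, with $T_1\ge32$. Put
$$\delta=2\sum_mT_m^{-1}\le\tfrac18,\qquad \tau_m^0=T_m^{-\theta},\qquad\tau_m^1=T_m^{\theta-1},\qquad \sigma=\sum_m(\tau_m^0+\tau_m^1).$$
For $t\ge1$, let $n(t)$ be the number of $m$ with $T_m\le t$. Then
$$\sum_{m>n(t)}T_m^{-\beta}\le\frac{t^{-\beta}}{1-2^{-\beta}}\qquad(\beta>0).\tag{1}$$

### Step 2. The couple

Let
$$\Omega=(X_0\oplus_1X_1)/\{(y_0,y_1)\in Y_0\oplus Y_1:Q_0y_0+Q_1y_1=0\},$$
with canonical contractions $q_i:X_i\to\Omega$. The image of $Y_0\oplus Y_1$ is isometrically $\Sigma(\bar Z)$. We identify the two, so that $q_i|_{Y_i}=Q_i$.

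For $(i,m)\in\Lambda$, define $u_m^i\in\Omega$ and $\alpha_m^i\in\Omega^*$ by
$$u_m^i=T_m^{-1}q_{1-i}x_m^{1-i},\qquad \alpha_m^i(q_0a_0+q_1a_1)=T_m\xi_m^{1-i}(a_{1-i}).$$
This system is biorthogonal, $\|u_m^i\|_\Omega\le2/T_m$, and the common kernel of the $\alpha_m^i$ is $\Sigma(\bar Z)$. Write $Gc=\sum_\Lambda c_m^iu_m^i$ whenever $\sum_\Lambda|c_m^i|/T_m<\infty$.

Define $R_i:X_i\to X_{1-i}$, of norm at most $\delta$, and $j_i:X_i\to\Omega$ by
$$R_ix=\sum_mT_m^{-1}\kappa_m^i(x)x_m^{1-i},\qquad j_ix=q_ix+q_{1-i}R_ix=q_ix+\sum_m\kappa_m^i(x)u_m^i.$$
Then
$$\alpha_m^i(j_0a_0+j_1a_1)=\kappa_m^i(a_i)+T_m\xi_m^{1-i}(a_{1-i}).\tag{2}$$
If $j_ix=0$, then (2) shows that $x\in Y_i$ and that all $\kappa_m^i(x)$ vanish. Hence $Q_ix=j_ix=0$, so $x\in N_i$, and therefore $x=0$.

Let $A_i=j_iX_i$, with the norm transported from $X_i$. This is our couple.

### Step 3. The intersection and the vectors $u_m^i$

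Suppose $Q_0y_0=Q_1y_1=z$. The equations $a=y_0+R_1b$ and $b=y_1+R_0a$ have the solution
$$a=(1-R_1R_0)^{-1}(y_0+R_1y_1),\qquad b=(1-R_0R_1)^{-1}(y_1+R_0y_0).\tag{3}$$
Substitution shows that $j_0a=j_1b$. Call this vector $w\in\Delta(\bar A)$. It satisfies
$$w=z+\sum_m\kappa_m^0(a)u_m^0+\sum_m\kappa_m^1(b)u_m^1.\tag{4}$$
Since $a=y_0+R_1b$, we can also write
$$w=z+\sum_m\kappa_m^0(y_0)u_m^0+Gc,\qquad\|c\|_\infty\le\|b\|.\tag{5}$$

The vectors $y_0+R_1y_1$ in (3) form a dense subspace of $X_0$. Indeed, the pair $(0,k_m^1)$ gives $x_m^0/T_m$. The closure therefore contains the range of $R_1$, hence $Q_0^{-1}(\Delta(\bar Z))$, hence $Y_0$, and hence all of $X_0$. By (3) and symmetry, $\bar A$ is regular. This proves (b).

Next take $(y_0,y_1)=(k_n^0,0)$. Then (3) gives $\|a\|\le3$ and $\|b\|\le3/T_n$. By (5) and symmetry, for each $(i,n)\in\Lambda$ we obtain
$$v_n^i=u_n^i+Gc^{(i,n)}\in\Delta(\bar A),\qquad |v_n^i|_\theta\le3\tau_n^i,\qquad\|c^{(i,n)}\|_\infty\le3/T_n.$$
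The operator $D\lambda=\sum_\Lambda\lambda_n^ic^{(i,n)}$ on $\ell_\infty(\Lambda)$ has norm at most $3\delta<1/2$, and $G(1+D)\lambda=\sum_\Lambda\lambda_n^iv_n^i$. Inverting $1+D$ gives
$$|Gc|_\theta\le6\sigma\|c\|_\infty.\tag{6}$$
Since $T_n^{-1}\le\tau_n^i$, it follows that
$$|u_n^i|_\theta\le(3+18\sigma)\tau_n^i\le C\tau_n^i.\tag{7}$$
Here and in the rest of this section, $|\cdot|_\theta$ refers to $\bar A$.

### Step 4. The inclusion $\bar Z_{\theta,1}\subset\bar A_{\theta,1}$

Let $t\ge1$ and $n=n(t)$. We first show that
$$|Q_0y_0|_\theta\le Ct^{-\theta}\quad\text{if } y_0\in4B_0(t)\text{ and }\kappa_m^0(y_0)=0\text{ for all }m\le n.\tag{8}$$
Lift $z=Q_0y_0$ to $y_1\in Y_1$ with $\|y_1\|\le4/t$. By (1), $\|R_0y_0\|\le16/t$. Thus (3) gives $\|a\|\le C$ and $\|b\|\le C/t$, so $|w|_\theta\le Ct^{-\theta}$. Now (5), (6), (7) and (1) give
$$|z|_\theta\le Ct^{-\theta}+C\sum_{m>n}T_m^{-\theta}+C/t\le Ct^{-\theta}.$$

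Now take any $y\in B_0(t)$. By (L), choose $y'\in B_0(2t)$ with $\sum_{m\le n}|\kappa_m^0(y-y')|\le1$. If $n=0$, take $y'=0$. The vector
$$y_0=y-y'-\sum_{m\le n}\kappa_m^0(y-y')k_m^0$$
satisfies the hypotheses of (8). Hence $|Q_0y-Q_0y'|_\theta\le Ct^{-\theta}$.

Iterating gives $y^{(r)}\in B_0(2^rt)$, with $y^{(0)}=y$, such that
$$|Q_0y^{(r)}-Q_0y^{(r+1)}|_\theta\le C(2^rt)^{-\theta}.$$
Also $Q_0y^{(r)}\to0$ in $Z_1$, and therefore in $\Omega$. Summing yields $|Q_0y|_\theta\le Ct^{-\theta}$.

If $0\ne z\in\Delta(\bar Z)$ and $t=\|z\|_{Z_0}/\|z\|_{Z_1}\ge1$, then $z/(2\|z\|_{Z_0})\in Q_0B_0(t)$. Therefore
$$|z|_\theta\le C\|z\|_{Z_0}^{1-\theta}\|z\|_{Z_1}^\theta.$$
The case $t\le1$ is symmetric. By (F1), the inclusion $E:\bar Z_{\theta,1}\to\bar A_{\theta,1}$ is well defined and bounded.

### Step 5. The projection

Let $\omega\in\bar A_{\theta,\infty}$ have norm less than $1$. For every $t>0$ we can write
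$$\omega=j_0a+j_1b,\qquad\|a\|+t\|b\|\le t^\theta.\tag{9}$$
Using (2) with $t=T_m$ and $t=1/T_m$ gives
$$|\alpha_m^i(\omega)|\le1/\tau_m^i.\tag{10}$$
Hence the series in
$$P\omega=\omega-\sum_\Lambda\alpha_m^i(\omega)u_m^i$$
converges absolutely in $\Omega$. Every $\alpha_m^i$ annihilates $P\omega$, so
$$P\omega\in\Sigma(\bar Z),\qquad\|P\omega\|_{\Sigma(\bar Z)}\le1+\delta+2\sigma.\tag{11}$$

Fix $t\ge1$, put $n=n(t)$, and take $a,b$ as in (9). By (2) and (10),
$$|\xi_m^0(a)|\le2T_m^{-\theta}\quad\text{for all }m,\qquad|\xi_m^1(b)|\le2T_m^{\theta-1}\quad\text{for }m>n.$$
We may therefore define
$$a'=a-\sum_m\xi_m^0(a)x_m^0\in Y_0,\qquad b'=b-\sum_{m>n}\xi_m^1(b)x_m^1\in Y_1^n.$$
We have $\|a'\|\le t^\theta+4\sigma\le Ct^\theta$, and (1) gives $\|b'\|\le Ct^{\theta-1}$. Substituting (2) into the definition of $P$ gives
$$P\omega=Q_0a'+\pi_1^nb'.$$
By (R),
$$K(t,\pi_1^nb';\bar Z)\le(T_n+4t)\|b'\|\le5t\|b'\|.$$
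For $n=0$ the final bound is immediate. Thus $K(t,P\omega;\bar Z)\le Ct^\theta$ for $t\ge1$. The case $t\le1$ is symmetric. So $P:\bar A_{\theta,\infty}\to\bar Z_{\theta,\infty}$ is bounded.

### Step 6. Conclusion

Let $S_{\theta,p}$ be the space of sequences on $\Lambda$ with norm $\|(\tau_m^ic_m^i)\|_p$. It is isometric to $\ell_p^d$. After a fixed diagonal rescaling, its weights are $2^{\nu\theta}$ for distinct integers $\nu$. By [BL, Theorem 5.6.1], for $\theta_0\ne\theta_1$ and $r\in\{1,\infty\}$,
$$(S_{\theta_0,r},S_{\theta_1,r})_{\eta,p}=S_{(1-\eta)\theta_0+\eta\theta_1,\,p}.$$

By (7) and (10), the maps $G:S_{\theta,1}\to\bar A_{\theta,1}$ and $\alpha=(\alpha_m^i):\bar A_{\theta,\infty}\to S_{\theta,\infty}$ are bounded for every $\theta$. None of $E,P,G,\alpha$ depends on $\theta$. Reiteration therefore gives bounded maps
$$\bar Z_{\theta,p}\oplus S_{\theta,p}\to\bar A_{\theta,p},\qquad(z,c)\mapsto z+Gc,$$
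$$\bar A_{\theta,p}\to\bar Z_{\theta,p}\oplus S_{\theta,p},\qquad\omega\mapsto(P\omega,\alpha\omega).$$
They are mutually inverse, which proves (a).

For (c), let $\|z\|_Z<1$ and choose lifts $y_0,y_1$ of norm at most $1$. In (3) we then have $\|a\|,\|b\|\le(1-\delta)^{-1}$. By (4) and (6),
$$|z|_\theta\le\frac{1+6\sigma}{1-\delta}.$$
Combine this with (11) and (F1). As $T_1\to\infty$, both $\delta$ and $\sigma$ tend to $0$, uniformly for $\theta$ in compact subsets of $(0,1)$. This proves (c). ∎

## 4. Proof of Theorem B

We use lifts that avoid any prescribed finite set of coordinates. Lifts into far-out coordinates also appear in [GM, Theorem 2] and [EKL].

### The construction

For each $i$ we need a space $W_i$, a map $Q_i:W_i\to Z_i$ of norm at most $1$, and a total sequence $(\kappa_m^i)$ in the unit ball of $W_i^*$, such that
$$Q_i\text{ restricts to a quotient map from }W_i^n=\bigcap_{m\le n}\ker\kappa_m^i\text{ onto }Z_i\text{ for every }n.\tag{12}$$

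If $X_i$ contains $\ell_1$, take $W_i=U_i=\ell_1$ with the coordinate functionals. Let $Q_i$ send the unit vectors to a sequence all of whose tails are dense in the unit ball of $Z_i$.

Otherwise $X_i$ contains $c_0$. Let $Q:Y\to Z_i$ be a quotient map from a closed subspace of $X_i$, and let $(y_r^*)$ be a total sequence in the unit ball of $Y^*$. Take
$$W_i=Y\oplus_\infty c_0(\mathbb N^2),\qquad U_i=c_0,\qquad Q_i(y,v)=Qy.$$
Let $(\kappa_m^i)$ enumerate the functionals $\frac12(y_r^*(y)-v_{r,1})$ and $\frac12(v_{r,s}-v_{r,s+1})$. These are total, since a constant null sequence is zero. Given $y$, set $v_{r,s}=y_r^*(y)$ for $r,s\le M$ and $v_{r,s}=0$ otherwise. Then $\|(y,v)\|=\|y\|$, and $(y,v)\in W_i^n$ for large $M$. This proves (12).

In both cases $W_i\oplus_1U_i$ embeds isomorphically in $X_i$. In the second case this follows from Sobczyk's theorem that copies of $c_0$ in separable spaces are complemented, which gives $X_i\cong X_i\oplus c_0\oplus c_0$. By (F2), it suffices to construct contractions $E,P$ for a couple with endpoints $W_i\oplus_1U_i$. In the first case these endpoints are isometric to $\ell_1$, which will give the last assertion of the theorem.

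Define $R_iw=\sum_m2^{-m}\kappa_m^i(w)e_m\in U_{1-i}$. This map is injective and has norm at most $2^{-n}$ on $W_i^n$. In the ambient space $\Sigma(\bar Z)\oplus U_0\oplus U_1$, let
$$A_i=\{Q_iw+u+R_iw:\ w\in W_i,\ u\in U_i\},$$
with norm $\|w\|+\|u\|$. The projection $P$ onto $\Sigma(\bar Z)$ is a contraction from $A_i$ to $Z_i$, hence on all real and complex interpolation spaces.

Let $E$ be the inclusion of $\Sigma(\bar Z)$. For $z\in Z_i$, choose an almost norm-preserving lift $w\in W_i^n$. Then $z=(Q_iw+R_iw)-R_iw$. The first term has $A_i$-norm $\|w\|$, and the second has $A_{1-i}$-norm at most $2^{-n}\|w\|$. Letting $n\to\infty$ shows that $K(t,z;\bar A)\le K(t,z;\bar Z)$ on $\Sigma(\bar Z)$. This settles the real method.

### The complex method

Let $\mathcal G$ be the span of the functions $e^{\delta\zeta^2+\lambda\zeta}$, with $\delta>0$ and $\lambda\in\mathbb R$. The space $\mathcal G\otimes\Delta(\bar Z)$ is dense in Calderón's space $\mathcal F(\bar Z)$ [BL, Lemma 4.2.3]. So it suffices to prove $\|f(\theta)\|_{[\bar A]_\theta}\le1$ for $f\in\mathcal G\otimes\Delta(\bar Z)$ with $\|f\|_{\mathcal F}<1$.

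For each $i\in\{0,1\}$ there is a finite representation $f=\sum_lg_lz_l$, with $g_l\in\mathcal G$ and $z_l\in\Delta(\bar Z)$, such that
$$\sup_{\operatorname{Re}\zeta=i}\sum_l|g_l(\zeta)|\,\|z_l\|_{Z_i}<1.$$
To obtain it, first approximate $f$ uniformly on this line by $\sum_l\chi_lz_l$. Here the $z_l$ are values of $f$ on the line, and the $\chi_l\ge0$ are continuous and compactly supported, with $\sum\chi_l\le1$. Next approximate each $\chi_l$ uniformly on the line by an element of $\mathcal G$. This is possible because modulated Gaussians span a dense subspace of $C_0(\mathbb R)$. Finally, expand the remainder in a fixed basis of the finite-dimensional span of the values of $f$. Its coefficients lie in $\mathcal G$ and are uniformly small on the line.

Using (12), lift each $z_l$ to $W_i^n$ with almost the same norm. We get functions $w_i^n\in\mathcal G\otimes W_i^n$ with $Q_iw_i^n=f$. They have norm at most $1$ on the line $\operatorname{Re}\zeta=i$, and at most $M$ on the whole strip, where $M$ is independent of $n$. Put
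$$F_n=f+R_0w_0^n+R_1w_1^n.$$
Since $\|F_n(\zeta)\|_{A_i}=\|w_i^n(\zeta)\|+\|R_{1-i}w_{1-i}^n(\zeta)\|$, we have $F_n\in\mathcal F(\bar A)$ with norm at most $1+2^{-n}M$.

The vectors $k_i=w_i^{n+1}(\theta)-w_i^n(\theta)$ lie in $W_i^n\cap\ker Q_i$. Thus $R_ik_i$ has norm at most $2M$ in $A_i$ and at most $2^{1-n}M$ in $A_{1-i}$. It follows that
$$\|F_{n+1}(\theta)-F_n(\theta)\|_{[\bar A]_\theta}\le2M\big(2^{-n\theta}+2^{-n(1-\theta)}\big).$$
So $F_n(\theta)$ converges in $[\bar A]_\theta$ to a vector of norm at most $1$. Its limit in the ambient space is $f(\theta)$. ∎

## 5. Proof of Theorem C

### Part (i)

We use two ingredients that are also used in [EKL]. The first is Peetre's theorem [Pi, Theorem 8.34]: if $A_0$ has the Radon–Nikodym property, then $[\bar A]^\theta=[\bar A]_\theta$. If both endpoints are isometric to $\ell_1$, this space is separable, because $\Delta(\bar A)$ is separable and dense in it.

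The second is the couple $\bar Z=(c_0,c_0(2^{-n}))$. Its endpoints are quotients of subspaces of $\ell_1$, and all the relevant dimensions and codimensions can be taken infinite. For $\lambda\in\ell_\infty$, the function
$$g(\zeta)=\big(\lambda_n2^{n\zeta}/(n\log2)\big)_{n\ge1}$$
is admissible for the upper method, with norm at most $\|\lambda\|_\infty$, and $g'(\theta)=(2^{n\theta}\lambda_n)$. The $n$th coordinate functional has norm at most $2^{n\theta}$ on $[\bar Z]^\theta$. Hence $[\bar Z]^\theta$ contains $\ell_\infty$ and cannot embed in $[\bar A]^\theta$.

The upper method is exact of exponent $\theta$ [BL, Theorem 4.1.4], so the conjecture fails. ∎

### Part (ii): the space

We use a vector-valued variant of James's tree norm, of the kind called an $\ell_2$ Baire sum in [AD].

Let $\mathcal T_n$ be the set of sequences of positive integers of lengths $1,\dots,n$, ordered by extension. Let $\mathcal T$ be the disjoint union of the $\mathcal T_n$. A *segment* is an order-convex chain, and an *initial set* is a downward closed set. Two segments are *incomparable* if their least elements are incomparable.

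Consider finitely supported functions $x$ on $\mathcal T$ with $x(s)\in\ell_1^n$ for $s\in\mathcal T_n$. Write $x(S)=\sum_{s\in S}x(s)$. Let $W$ be the completion under
$$\|x\|=\sup\Big\{\Big(\sum_k\|x(S_k)\|^2\Big)^{1/2}:\ S_k\text{ pairwise incomparable segments}\Big\}.$$
Restriction to an order-convex set is a contraction.

The space $W$ is the $\ell_2$-sum of its parts supported on the $\mathcal T_n$. On the $n$th part,
$$n^{-1}\sum_s\|x(s)\|^2\le\|x\|^2\le n\sum_s\|x(s)\|^2.$$
So $W$ is separable and reflexive. The first part is $\ell_2$, so $W\cong W\oplus\ell_2$. Put $X=W^*$.

For $s\in\mathcal T$, let $\psi_s$ be supported at $s$, with value the unit vector whose index is the length of $s$. The $\psi_s$ form a normalized $1$-unconditional basis of a subspace $B\subset W$. Then $Z_0=B^*$ is a quotient of $X$, with dual basis $(e_s)$. For every segment $S$,
$$\Big\|\sum_{s\in S}c_se_s\Big\|_{Z_0}\le\max_{s\in S}|c_s|.\tag{13}$$
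Fix a bijection $s\mapsto\lambda_s$ from $\mathcal T$ onto the positive integers. Let $Z_1$ be the weighted copy of $Z_0$ with norm $\|z\|_{Z_1}=\|(z(s)/\lambda_s)_s\|_{Z_0}$. Then $\bar Z$ is a regular couple of quotients of $X$.

**Lemma.** Let $\emptyset=D_0\subset D_1\subset\dots\subset D_n$ be finite initial sets, and let $x_j\in W$ be supported in $D_j\setminus D_{j-1}$. There are $y_j\in W$, supported in $D_{j-1}$, such that whenever all $|c_j|\le1$,
$$\Big\|\sum_jc_j(x_j+y_j)\Big\|\le15\Big(\sum_j\|x_j\|^2\Big)^{1/2}.$$

*Proof.* We use a form of the heavy-path decomposition of trees. Put
$$\mu(s)=\sum_j\|x_j1_{\{r:\,r\ge s\}}\|^2.$$
If the nodes $s_k$ are pairwise incomparable, then $\sum_k\mu(s_k)\le\sum_j\|x_j\|^2$. If in addition all $s_k\ge s$, then $\sum_k\mu(s_k)\le\mu(s)$.

Thus each set $F_l=\{s:2^l<\mu(s)\le2^{l+1}\}$, $l\in\mathbb Z$, is order-convex, and no node of $F_l$ lies below two incomparable nodes of $F_l$. So $F_l$ is a union of pairwise incomparable segments, which we call paths. The paths, over all $l$, partition $\{\mu>0\}\subset D_n$.

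A path $H$ is cut into consecutive pieces $H_j=H\cap(D_j\setminus D_{j-1})$. For each nonempty piece other than the first, let $r(H,j)\in H\cap D_{j-1}$ be the node immediately preceding it. Give $y_j$ the value $-x_j(H_j)$ at each such node $r(H,j)$, and the value $0$ elsewhere.

Let $S$ be a segment and $H\subset F_l$ a path. If $H_j$ is nonempty and is not the first piece, then the restriction of $x_j+y_j$ to $H$ is supported on $\{r(H,j)\}\cup H_j$ and has sum zero. So $(x_j+y_j)(S\cap H)$ vanishes unless this set contains two consecutive nodes exactly one of which lies in $S$. There are at most two such pairs in $H$, and each belongs to at most one of these sets.

Counting also the first piece, at most three indices $j$ contribute. Each contribution is, up to sign, the sum of $x_j$ over a segment of $H$, so it has norm at most $2^{(l+1)/2}$.

The segment $S$ meets at most one path in each $F_l$, and only when $2^l<\mu(\min S)$. Therefore
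$$\Big\|\sum_jc_j(x_j+y_j)(S)\Big\|\le3\sum_{2^l<\mu(\min S)}2^{(l+1)/2}\le15\,\mu(\min S)^{1/2}.$$
Square and sum over pairwise incomparable segments. ∎

### Part (ii): the contradiction

Renorm $A_0$ so that it is isometrically a subspace of $X$. Write $\|\cdot\|_{[\eta]}$ for the norm of $[\bar A]_\eta$. Suppose that $P$ is onto at $\theta$. Then for some $M_0$, every vector in the unit ball of $[\bar Z]_\theta$ has a preimage of norm at most $M_0$. Put $\varepsilon=1/(4M_0)$.

Let $\varphi_s(a)=(Pa)(s)$. For $\eta=\theta_0,\theta,\theta_1$ we have $|\varphi_s(a)|\le C\lambda_s^\eta\|a\|_{[\eta]}$, with $C$ independent of $s$.

**Approximating the functionals.** We claim that there are a constant $M$, independent of $s$, and $f_s\in\Sigma(\bar A)^*$ such that
$$\|f_s\|_{A_0^*}\le M,\qquad\|f_s\|_{A_1^*}\le M\lambda_s,\qquad\|\varphi_s-f_s\|_{[\bar A]_\theta^*}\le\varepsilon\lambda_s^\theta.\tag{14}$$

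Let $a\in[\bar A]_\theta$, so that $K(t,a)\le t^\theta\|a\|_{[\theta]}$. The fundamental lemma [BL, Lemma 3.3.2] gives $a=\sum_{\nu\in\mathbb Z}a_\nu$ with $J(2^\nu\lambda_s,a_\nu)\le4K(2^\nu\lambda_s,a)$. Since $\|b\|_{[\eta]}\le t^{-\eta}J(t,b)$, the sum over $\nu<0$ converges in $[\bar A]_{\theta_0}$ and the sum over $\nu\ge0$ converges in $[\bar A]_{\theta_1}$. Hence
$$|\varphi_s(a)|\le4C\sum_\nu\min(2^{-\nu\theta_0},2^{-\nu\theta_1})K(2^\nu\lambda_s,a).$$
For a sufficiently large $\nu_0$, independent of $s$ and $a$, the terms with $|\nu|>\nu_0$ total at most $\varepsilon\lambda_s^\theta\|a\|_{[\theta]}$. The remaining terms total at most $MK(\lambda_s,a)$.

By Hahn–Banach, $\varphi_s$ is a sum of two functionals dominated by these two seminorms. Extend the one dominated by $MK(\lambda_s,\cdot)$ to $\Sigma(\bar A)$, keeping this bound. This proves (14).

**Choosing a branch.** Fix $n$ and put $\rho=15M\sqrt n+2M$. Elements of $W=X^*$ act on $A_0$ by restriction. The restrictions of $\Sigma(\bar A)^*$ separate the points of the reflexive space $A_0$, so they are norm dense in $A_0^*$.

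Starting from $D_0=\emptyset$, we choose a branch $s_1<\dots<s_n$ of $\mathcal T_n$ and finite initial sets $D_j$. Given $D_{j-1}$, proceed as follows.

1. The set of $h\in W$ supported in $D_{j-1}$ with $\|h\|\le\rho$ is compact. So there is $L_j$ such that each such $h$ has some $g\in\Sigma(\bar A)^*$ with $\|g-h\|_{A_0^*}\le1/n$ and $\|g\|_{A_1^*}\le L_j$.

2. Choose an immediate successor $s_j$ of $s_{j-1}$, or a node of length one if $j=1$, such that $\lambda_j:=\lambda_{s_j}$ satisfies
$$\lambda_j\ge L_j,\qquad(\rho+1)^{1-\theta}(L_j/\lambda_j)^\theta\le\varepsilon.$$
This is possible because there are infinitely many candidates.

3. Extend $f_{s_j}|_{A_0}$ to $\tilde x_j\in W$ with $\|\tilde x_j\|\le M$. Choose a finite initial set $D_j\supset D_{j-1}$ with $\|\tilde x_j-\tilde x_j1_{D_j}\|\le1/n$.

Apply the Lemma to $x_j=\tilde x_j1_{D_j\setminus D_{j-1}}$. In particular, it gives $\|y_j\|\le15M\sqrt n+M$. So $h_j=y_j-\tilde x_j1_{D_{j-1}}$ is supported in $D_{j-1}$ and has norm at most $\rho$. Let $g_j$ approximate $h_j$ as in item 1. Then
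$$\|f_{s_j}+g_j-(x_j+y_j)\|_{A_0^*}\le2/n,\qquad\|g_j\|_{[\bar A]_\theta^*}\le\varepsilon\lambda_j^\theta.\tag{15}$$

Consider the $\Sigma(\bar A)^*$-valued function
$$\Phi(\zeta)=\sum_{j=1}^n\lambda_j^{-\zeta}(f_{s_j}+g_j).$$
On $\operatorname{Re}\zeta=0$, its $A_0^*$-norm is at most $15M\sqrt n+2$, by the Lemma and (15). On $\operatorname{Re}\zeta=1$, its $A_1^*$-norm is at most $(M+1)n$. Pair $\Phi$ with functions in $\mathcal F(\bar A)$ and apply the three lines theorem. Together with (14) and (15), this gives
$$\Big\|\sum_j\lambda_j^{-\theta}\varphi_{s_j}\Big\|_{[\bar A]_\theta^*}\le2\varepsilon n+(15M\sqrt n+2)^{1-\theta}\big((M+1)n\big)^\theta.\tag{16}$$

On the other hand, (13) applied to $\zeta\mapsto\sum_j\lambda_j^\zeta e_{s_j}$ shows that $z=\sum_j\lambda_j^\theta e_{s_j}$ has norm at most $1$ in $[\bar Z]_\theta$. The functional in (16) takes the value $n$ at any preimage of $z$, so its norm is at least $n/M_0$. Since $M$ is independent of $n$, we obtain
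$$\frac n{M_0}\le\frac n{2M_0}+O\big(n^{(1+\theta)/2}\big).$$
This is false for large $n$. ∎
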